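\documentclass{amsart}
\usepackage{mathtools,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Fr}{\mathsf{Fr}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Decomposable separated Specht modules]{The decomposable Specht modules labelled by separated partitions in characteristic 2}
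\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Abstract}

This paper determines which Specht modules labelled by \(2\)-quotient separated partitions are decomposable in characteristic \(2\).
These partitions include the labels of the known families of decomposable Specht modules and every partition in a Rouquier block, so for each weight only finitely many Specht modules are left undecided.
We show that each such Specht module has the same submodule lattice and endomorphism algebra as the tensor product of a Weyl module with a dual Weyl module, and we classify the indecomposable tensor products of this kind.
We deduce that the number of decomposable Specht modules for \(S_n\) is exponential in \(\sqrt{n}\), and that a direct summand of a Specht module can have arbitrarily large multiplicity.
Our method is to apply Schur--Weyl duality in the rank for which the \(2\)-core is the Steinberg weight.

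\section{Introduction}

We prove two theorems on Specht modules in characteristic \(2\): a criterion for decomposability, and the description of module structure on which it rests.
Throughout, \(K\) is an algebraically closed field of characteristic \(2\), and \(S^\lambda\) is the Specht module for \(KS_n\) in the sense of James \cite{James}.
We write \(\Delta^\mu(E)\) and \(\nabla^\mu(E)\) for the Weyl and dual Weyl modules for \(\GL(E)\), and \(\ell(\mu)\) and \(\mu'\) for the number of parts and the conjugate of \(\mu\).
The \emph{residue} of a box \((i,j)\) is \(j-i\) modulo \(2\).

Every \(2\)-core has the form \(\rho_m=(m-1,\ldots,1,0)\) with \(m\geq1\).
Given partitions \(\alpha\) and \(\beta\) with \(\ell(\alpha)+\ell(\beta)\leq m\), let \(\lambda_m(\alpha,\beta)\) be obtained from \(\rho_m\) by adding \(2\alpha_i\) boxes to row \(i\) and \(2\beta_j\) boxes to column \(j\), for all \(i\) and \(j\).
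These are the \emph{\(2\)-quotient separated} partitions of James and Mathas \cite{JM}, which we call \emph{separated} for short.

\begin{theorem}\label{thm:classification}
Let \(\lambda=\lambda_m(\alpha,\beta)\).
Then \(S^\lambda\) is indecomposable if and only if one of the following holds:
\begin{enumerate}[(i)]
\item \(\alpha\) or \(\beta\) is empty;
\item one of \(\alpha\) and \(\beta\) is \((1)\), and the addable boxes of the other all have the same residue;
\item \(\alpha\) and \(\beta\) are nonempty rectangles, not both single rows, and the integer \(\alpha_1+\ell(\alpha)+\beta_1+\ell(\beta)\) is even;
\item \(\alpha=(a)\) and \(\beta=(c)\) are single rows, and \(a-c\) is divisible by the least power of \(2\) exceeding \(\min(a,c)\).
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:structure}
Let \(m\geq1\), \(w\geq0\), \(n=\binom m2+2w\) and \(\dim E\geq w\).
There is a \(K\)-linear equivalence \(\Phi\) from a full subcategory of \(\GL(E)\)-modules to a full subcategory of \(KS_n\)-modules, both closed under subquotients, such that
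\[
\Phi\bigl(\Delta^{\alpha'}(E)\otimes\nabla^{\beta'}(E)\bigr)\cong S^{\lambda_m(\alpha,\beta)}
\]
whenever \(|\alpha|+|\beta|=w\) and \(\ell(\alpha)+\ell(\beta)\leq m\).
In particular, \(S^{\lambda_m(\alpha,\beta)}\) and \(\Delta^{\alpha'}(E)\otimes\nabla^{\beta'}(E)\) have isomorphic submodule lattices and isomorphic endomorphism algebras.
\end{theorem}

A Specht module is indecomposable unless the characteristic is \(2\) and its label is \(2\)-singular \cite[Corollary 13.18]{James}.
Classifying the decomposable ones is a long-standing open problem.
Murphy \cite{Murphy} settled the hooks, and case (iv) above is her theorem, which we quote.
Dodge and Fayers \cite{DF} found decomposable Specht modules labelled by \((a,3,1^b)\).
Donkin and Geranios \cite{DG} found more of that shape, and decomposed a family labelled by \((a,m-1,\ldots,2,1^b)\).
All these decomposable modules have separated labels in which, up to conjugation, \(\beta\) is a single row and \(\alpha\) has at most two rows.
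In the other direction, McDowell \cite{McDowell} obtained indecomposable Specht modules from the inverse Schur functor, Geranios and Higgins \cite{GH} found families with one-dimensional endomorphism algebra, and Hemmer \cite{Hemmer} showed that only hooks can have a trivial summand.

The closest earlier result to Theorem~\ref{thm:structure} is due to Bessenrodt, Bowman and Sutton \cite[Theorem A]{BBS}.
For the Hecke algebra at \(q=-1\) over \(\mathbb{C}\), they proved that a Specht module with separated label is semisimple, with multiplicities given by Littlewood--Richardson coefficients.
Their decomposition does not pass to characteristic \(2\), as Murphy's indecomposable hooks already show.

Several ideas in our proof of Theorem~\ref{thm:structure} have precedents.
Erdmann \cite{Erdmann} relates quotients of \(KS_n\) to Ringel duals of Schur algebras, Turner \cite{Turner} relates Rouquier blocks to Schur algebras, and Steinberg's tensor product theorem is central to \cite{DG}.
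Muth, Speyer and Sutton \cite{MSS} compare certain level two Specht modules with tensor products of exterior powers.
Tensor products \(\Delta\otimes\nabla\) were decomposed for \(\SL_2\) by Donkin and Martin \cite{DM}; the behaviour in large rank is different (Remark~\ref{rem:rank}).

The following corollaries show that decomposable Specht modules are plentiful.
By comparison, the families above contain only polynomially many partitions of \(n\).

\begin{corollary}\label{cor:counting}
\leavevmode
\begin{enumerate}[(i)]
\item If \(m\geq w\), then Theorem~\ref{thm:classification} applies to every Specht module in the block with \(2\)-core \(\rho_m\) and weight \(w\).
The proportion of these which are decomposable depends only on \(w\), and tends to \(1\) as \(w\to\infty\).
\item For all large \(n\), at least \(2^{\lfloor\sqrt n/2\rfloor}-1\) partitions of \(n\) label decomposable Specht modules.
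\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:multiplicity}
For every \(k\) there is a Specht module which has a simple direct summand of multiplicity at least \(k\), and whose endomorphism algebra has a matrix algebra of degree at least \(k\) as a direct factor.
\end{corollary}

We do not treat partitions which are not separated, and the classification for those remains open.

The sections are arranged as follows.
In \S\ref{sec:background} we prove a dimension formula and collect the results we use on general linear groups.
In \S\ref{sec:equivalence} we construct \(\Phi\) and prove Theorem~\ref{thm:structure}.
In \S\ref{sec:blocks} we find the tensor products which lie in a single block, and deal with those having \(E\) as a factor.
In \S\ref{sec:rectangles} we handle the remaining and hardest case, that of two rectangles.
In \S\ref{sec:consequences} we deduce Theorem~\ref{thm:classification} and the corollaries, and give examples.

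\section{Separated partitions and modules for general linear groups}\label{sec:background}

This section fixes notation and states the known results on which we rely.
We write \(f^\lambda=\dim S^\lambda\), and \(s_\lambda\) and \(c^\gamma_{\alpha\beta}\) for Schur functions and Littlewood--Richardson coefficients.

\subsection{Separated partitions}\label{subsec:separated}

Let \(\lambda=\lambda_m(\alpha,\beta)\) and \(\rho=\rho_m\).
Then \(\lambda\) has \(2\)-core \(\rho\), weight \(w=|\alpha|+|\beta|\), and \(2\)-quotient \((\alpha,\beta')\), in an order depending only on \(m\).
Choose \(r\geq\ell(\alpha)\) and \(s\geq\ell(\beta)\) with \(r+s=m\).
Put
\[
(\alpha|\beta)=(\alpha_1,\ldots,\alpha_r,\beta_1,\ldots,\beta_s),\qquad \kappa=\rho+2(\alpha|\beta).
\]
Then \(\kappa_1,\ldots,\kappa_r\) are the lengths of the first \(r\) rows of \(\lambda\), each at least \(s\).
The boxes below these rows form columns of lengths \(\kappa_{r+1},\ldots,\kappa_m\).

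The following identity is a consequence of known decomposition numbers \cite{JM,BBS}. We include a short proof.

\begin{proposition}\label{prop:dimension}
We have \(f^\lambda=\sum_\gamma c^\gamma_{\alpha\beta}f^{\rho+2\gamma}\).
\end{proposition}

\begin{proof}
Let \(z=(x_1,\ldots,x_r,y_1,\ldots,y_s)\), and set
\[
D_0(z)=\prod_{i<i'}(1-x_{i'}/x_i)\prod_{j<j'}(1-y_{j'}/y_j),\qquad C_\pm(z)=\prod_{i,j}(1\pm y_j/x_i).
\]
We expand the inverses of \(C_\pm\) in powers of the \(y_j/x_i\).
Let \(H\) and \(E\) be the generating functions of the complete and elementary symmetric functions.

The dual Jacobi--Trudi formula gives the Schur function of the part of \(\lambda\) below row \(r\) as the coefficient of \(y_1^{\kappa_{r+1}}\cdots y_s^{\kappa_m}\) in \(\prod_{j<j'}(1-y_{j'}/y_j)\prod_jE(y_j)\).
To prepend a row of length \(k\), one substitutes \(p_i\mapsto p_i-x^{-i}\) in the power sums, multiplies by \(H(x)\), and takes the coefficient of \(x^k\) \cite[I.5, Example 29]{Macdonald}.
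The substitution multiplies \(H(x')\) by \(1-x'/x\) and divides \(E(y)\) by \(1+y/x\).
Thus \(s_\lambda=[z^\kappa]\,D_0C_+^{-1}\prod_iH(x_i)\prod_jE(y_j)\).
Taking the coefficient of \(p_1^n/n!\) gives
\[
f^\lambda=[z^\kappa]\,(z_1+\cdots+z_m)^nD_0(z)C_+(z)^{-1}.
\]

Let \(a_\eta(z)\) denote the alternant with exponent \(\eta\).
We have \(a_\rho=z^\rho D_0C_-\) and \(C_+(z)C_-(z)=C_-(z^2)\).
Hence
\[
f^\lambda=[z^{2\rho+2(\alpha|\beta)}]\,C_-(z^2)^{-1}(z_1+\cdots+z_m)^na_\rho(z).
\]
By Frobenius's formula, \((z_1+\cdots+z_m)^na_\rho=\sum_\eta f^\eta a_{\eta+\rho}\).
Only terms with all exponents even contribute to our coefficient.
These have \(\eta=\rho+2\gamma\), and then \(a_{\eta+\rho}(z)=a_\rho(z^2)s_\gamma(z^2)\).
Therefore
\[
f^\lambda=\sum_\gamma f^{\rho+2\gamma}\,[z^{(\alpha|\beta)}]\,D_0(z)s_\gamma(z)=\sum_\gamma c^\gamma_{\alpha\beta}f^{\rho+2\gamma}.\qedhere
\]
\end{proof}

\subsection{Weyl and dual Weyl modules}

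Fix an ordered basis \(x_1,x_2,\ldots\) of \(E\), with matrix units \(e_{ij}\) and unit weights \(\eps_i\).
We write \(L^\mu(E)\) and \(T^\mu(E)\) for the simple and indecomposable tilting modules, and \(\Gamma^kE\) for the symmetric tensors of degree \(k\).
A \emph{highest weight vector} is a nonzero weight vector fixed by the upper unitriangular group.
Contravariant duality commutes with tensor products and exchanges \(\Delta^\mu(E)\) with \(\nabla^\mu(E)\).
We use the following facts.

\begin{enumerate}[label=(G\arabic*),leftmargin=*]
\item\label{G:good} Having a good filtration (one by dual Weyl modules) is preserved by direct summands, tensor products and restriction to Levi subgroups.
The multiplicity of \(\nabla^\mu\) in such a filtration is the dimension of the space of highest weight vectors of weight \(\mu\) \cite[II.4]{Jantzen}.

\item\label{G:howe} The \(\eta\)-weight space of \(\Wedge(K^m\otimes E)\) for \(\GL_m(K)\) is \(\Wedge^\eta E=\bigotimes_i\Wedge^{\eta_i}E\).
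If \(\eta\) is a partition, then the \(\eta\)-weight space of the coinvariants for the lower unitriangular group is \(\nabla^{\eta'}(E)\) \cite[Theorem II.2.16]{ABW}.
Dually, that of the invariants for the upper unitriangular group is \(\Delta^{\eta'}(E)\).

\item\label{G:blocks} If \(L^\mu(E)\) and \(L^\nu(E)\) lie in the same block, then \(\mu\) and \(\nu\) have the same \(2\)-core \cite{Donkin98}.

\item\label{G:restricted} If \(\dim E\geq k\) and \(L^\gamma(E)\) embeds in \(E^{\otimes k}\), then \(\gamma_i-\gamma_{i+1}\leq1\) for all \(i\) \cite[\S6.4]{Green}.

\item\label{G:smith} The highest weight vector of a simple module generates a simple module for each standard Levi subgroup \cite[II.2.11]{Jantzen}.

\item\label{G:sym} For a polynomial module \(M\), the space \(\Hom(M,\bigotimes_i\Sym^{\eta_i}E)\) is dual to the weight space \(M_\eta\) \cite[\S2.1]{Donkin98}.

\item\label{G:doty} For any \(E\neq0\), the module \(\Sym^kE\) is multiplicity-free with simple head \cite{Doty}.
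Its contravariant dual is \(\Gamma^kE\), so \(\Hom_{\GL(E)}(\Sym^kE,\Gamma^kE)\) is one-dimensional.
\end{enumerate}

Let \(P=LU\) be a parabolic subgroup containing the upper triangular group.
The weights congruent to \(\nu\) modulo roots of \(L\) span an \(L\)-summand \(\nabla^\nu_L\) of \(\nabla^\nu(E)\), which is the dual Weyl module for \(L\).

\begin{lemma}\label{lem:projection}
For any \(\GL(E)\)-module \(X\), the \(L\)-homomorphism \(X\otimes\nabla^\nu(E)\to X\otimes\nabla^\nu_L\) given by projection is injective on \(U\)-invariants.
\end{lemma}

\begin{proof}
The linear dual of \(\nabla^\nu(E)\) is a Weyl module, so it is spanned by the forms \(\phi\circ g\) with \(\phi\in(\nabla^\nu_L)^*\) and \(g\in U\).
If \(z\) is \(U\)-invariant and projects to zero, then \((1\otimes\phi g)z=g^{-1}(1\otimes\phi)z=0\) for all such \(\phi\) and \(g\).
Hence \(z=0\).
\end{proof}

\subsection{Double centralisers and the Steinberg module}

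Let \(V=K^m\) and \(G=\GL(V)\).
We write \(\Fr\) for the Frobenius twist and \(\St=L^\rho(V)\) for the Steinberg module.

\begin{enumerate}[label=(D\arabic*),leftmargin=*]
\item\label{D:schurweyl} The map \(KS_n\to\End_G(V^{\otimes n})\) is surjective \cite{dCP}.
For \(\ell(\eta)\leq m\) we have \(\Hom_G(\Delta^\eta(V),V^{\otimes n})\cong S^\eta\) \cite[Corollary 17.18]{James}.
The indecomposable summands of \(V^{\otimes n}\) are the \(T^\eta(V)\) with \(\eta\) a \(2\)-regular partition of \(n\) having at most \(m\) parts \cite{Erdmann}.

\item\label{D:howe} The map \(K\GL(E)\to\End_G(\Wedge^w(V\otimes E))\) is surjective \cite[\S3]{Donkin93}, \cite{AR}.

\item\label{D:steinberg} The functor \(Q\mapsto\St\otimes\Fr(Q)\) is an equivalence from \(G\)-modules to those \(G\)-modules whose composition factors have highest weights in \(\rho+2\Z^m\).
It sends \(\Delta^\gamma\), \(\nabla^\gamma\) and \(T^\gamma\) to the corresponding modules labelled by \(\rho+2\gamma\).
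The module \(\St\) is free of rank one over the restricted enveloping algebra of the strictly upper, or strictly lower, triangular matrices \cite[II.3.18, II.3.19, II.10.5, II.E.9]{Jantzen}.
\end{enumerate}

\section{Specht modules as tensor products}\label{sec:equivalence}

In this section we prove Theorem~\ref{thm:structure}.
We keep the notation of \S\ref{subsec:separated}, and write \(v_1,\ldots,v_m\) for the basis of \(V\).

\subsection{The equivalence}

Let \(\mathbf b\in KS_n\) be the idempotent of the block with \(2\)-core \(\rho\).
The partitions with this core and at most \(m\) parts are exactly those of the form \(\rho+2\gamma\), and they are all \(2\)-regular.
By \ref{D:schurweyl} and \ref{D:steinberg},
\[
\mathbf bV^{\otimes n}\cong\St\otimes\Fr(Q),
\]
where \(Q\) is a tilting module whose indecomposable summands are precisely the \(T^\gamma(V)\) with \(|\gamma|=w\) and \(\ell(\gamma)\leq m\).
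Moreover, \(\mathcal A=\End_G(Q)\) is a quotient of \(KS_n\).

Let \(R=\Wedge^w(V\otimes E)\).
As a \(G\)-module, \(R\) is a sum of tensor products of exterior powers of \(V\), and so is tilting.
Since \(\dim E\geq w\), these products include every \(\Wedge^{\gamma'}V\).
Thus \(R\) and \(Q\) have the same indecomposable summands.
By \ref{D:howe}, \(\mathcal B=\End_G(R)\) is a quotient of \(K\GL(E)\).
It follows that
\[
\Phi=\Hom_G(R,Q)\otimes_{\mathcal B}-\colon\ \mathcal B\text{-mod}\longrightarrow\mathcal A\text{-mod}
\]
is a Morita equivalence, and that evaluation is a \(G\)-equivariant isomorphism \(\Phi(R)\cong Q\).
Being module categories of quotient algebras, its source and target are full subcategories closed under subquotients.

Let \(L=\GL_r(K)\times\GL_s(K)\leq G\).
Let \(N^+\) be the upper unitriangular subgroup of the first factor, and \(N^-\) the lower unitriangular subgroup of the second.
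For an \(L\)-module \(X\) and a weight \(\eta\), define \(\Theta_\eta(X)\) to be the \(\eta\)-weight space of the image of the natural map
\[
X^{N^+}\longrightarrow X_{N^-}
\]
from invariants to coinvariants.

\begin{lemma}\label{lem:transport}
The module \(\Delta^{\alpha'}(E)\otimes\nabla^{\beta'}(E)\) is a \(\mathcal B\)-module.
Its image under \(\Phi\) is isomorphic to \(\Theta_{(\alpha|\beta)}(Q)\) and has dimension \(f^\lambda\).
\end{lemma}

\begin{proof}
We have \(R_{(\alpha|\beta)}=\Wedge^\alpha E\otimes\Wedge^\beta E\), so \ref{G:howe} gives
\(\Theta_{(\alpha|\beta)}(R)\cong\Delta^{\alpha'}(E)\otimes\nabla^{\beta'}(E)\).
The construction \(\Theta_\eta\) uses only weight spaces and kernels and images of divided powers of root vectors.
It therefore commutes with the exact functor \(\Phi\), which proves the first two claims.

The same argument with \(r=m\) and \(s=0\), together with \ref{D:schurweyl} and \ref{D:steinberg}, gives
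\begin{equation}\label{eq:weyl}
\Phi(\Delta^{\gamma'}(E))\cong\Hom_G(\Delta^\gamma(V),Q)\cong S^{\rho+2\gamma}\qquad\text{for }\ell(\gamma)\leq m.
\end{equation}
The character of \(\Delta^{\alpha'}(E)\otimes\nabla^{\beta'}(E)\) is \(\sum_\gamma c^\gamma_{\alpha\beta}s_{\gamma'}\), and each \(\gamma\) occurring has at most \(m\) parts.
So its image has dimension \(\sum_\gamma c^\gamma_{\alpha\beta}f^{\rho+2\gamma}\), which is \(f^\lambda\) by Proposition~\ref{prop:dimension}.
\end{proof}

\subsection{Identifying the Specht module}

Let \(\mathfrak u\) be the Lie algebra spanned by the \(e_{ij}\) with \(i\leq r<j\).
Let \(Z\) be the subspace of \(\mathbf bV^{\otimes n}\) annihilated by \(\mathfrak u\).
It is a module for \(L\times S_n\).

\begin{lemma}\label{lem:untwist}
There is an isomorphism of \(KS_n\)-modules \(\Theta_\kappa(Z)\cong\Theta_{(\alpha|\beta)}(Q)\).
\end{lemma}

\begin{proof}
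By \ref{D:steinberg}, the \(\mathfrak u\)-invariants of \(\St\) have dimension \(2^{\binom r2+\binom s2}\).
They therefore equal the \(L\)-module generated by the highest weight vector.
This is \(\St_r\otimes\St_s\), where \(\St_r\) and \(\St_s\) are Steinberg modules for the two factors of \(L\), up to powers of the determinant.
Lie algebras act as zero on Frobenius twists, so \(Z=\St_r\otimes\St_s\otimes\Fr(Q)\).

Let \(\sigma_r\) and \(\sigma_s\) be highest weight vectors in \(\St_r\) and \(\St_s\).
By \ref{D:steinberg}, \(\sigma_r\) spans the invariants of \(\St_r\) for the Lie algebra of \(N^+\), and the class \(\bar\sigma_s\) spans the coinvariants of \(\St_s\) for the Lie algebra of \(N^-\).
Hence
\[
Z^{N^+}=\sigma_r\otimes\St_s\otimes\Fr(Q^{N^+}),\qquad Z_{N^-}=\St_r\otimes\bar\sigma_s\otimes\Fr(Q_{N^-}).
\]
The lemma follows because \(\sigma_r\otimes\bar\sigma_s\) has weight \(\rho\) and \(\kappa=\rho+2(\alpha|\beta)\).
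\end{proof}

\begin{lemma}\label{lem:subquotient}
The Specht module \(S^\lambda\) is a subquotient of \(\Theta_\kappa(Z)\).
\end{lemma}

\begin{proof}
Let \(M^\lambda\) be the module of \(\lambda\)-tabloids.
Define a \(KS_n\)-homomorphism \(\psi\colon(V^{\otimes n})_\kappa\to M^\lambda\) by sending a basis tensor to the sum of all tabloids such that:
\begin{itemize}
\item for \(i\leq r\), the positions holding \(v_i\) form row \(i\);
\item for \(j\leq s\), the positions holding \(v_{r+j}\) lie one in each of the rows numbered \(r+1,\ldots,r+\kappa_{r+j}\).
\end{itemize}

We claim that \(\psi\) factors through the \(N^-\)-coinvariants.
Let \(k\geq1\), and let \(x\) be a basis tensor of weight \(\kappa+k(\eps_{r+j}-\eps_{r+j+1})\).
The divided power \(e_{r+j+1,r+j}^{(k)}\) changes \(k\) of the \(\kappa_{r+j}+k\) copies of \(v_{r+j}\) in \(x\) into \(v_{r+j+1}\), in all possible ways.
Consider a tabloid arising in \(\psi(e_{r+j+1,r+j}^{(k)}x)\).
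Exactly \(k\) of its rows contain two of these \(\kappa_{r+j}+k\) positions, and in each such row either of the two may be the one changed.
Its coefficient is therefore \(2^k=0\), proving the claim.

Fix a \(\lambda\)-tableau \(t\) with entries \(1,\ldots,n\).
Let \(x_t\) be the basis tensor which in position \(t(i,j)\) has \(v_i\) if \(i\leq r\), and \(v_{r+j}\) if \(i>r\).
Let \(u\) be the sum of the distinct images of \(x_t\) under the column group of \(t\).
The stabiliser of \(x_t\) in that group consists of the permutations moving only entries below row \(r\), and \(\psi(x_t)\) is the sum of the images of the tabloid of \(t\) under this stabiliser.
Hence \(\psi(u)\) is the polytabloid of \(t\).

Now \(u\) is a tensor product of one symmetric tensor for each column.
In the divided power algebra of \(V\), the factor for column \(j\) is
\[
v_1\cdots v_rv_{r+j}^{(\kappa_{r+j})}\quad\text{if }j\leq s,\qquad\qquad v_1\cdots v_{\lambda'_j}\quad\text{if }j>s.
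\]
In this algebra \(v_iv_i=2v_i^{(2)}=0\), so each factor is fixed by \(N^+\) and annihilated by \(\mathfrak u\).
Thus \(\mathbf bu\in(Z^{N^+})_\kappa\).
Since \(S^\lambda\) lies in the block of \(\mathbf b\), we have \(\psi(\mathbf bu)=\psi(u)\), and this element generates \(S^\lambda\).
So \(S^\lambda\) is contained in \(\psi((Z^{N^+})_\kappa)\), which by the claim is a quotient of \(\Theta_\kappa(Z)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By Lemmas~\ref{lem:transport}, \ref{lem:untwist} and \ref{lem:subquotient}, the module \(S^\lambda\) is a subquotient of \(\Phi(\Delta^{\alpha'}(E)\otimes\nabla^{\beta'}(E))\) and has the same dimension.
\end{proof}

\section{Tensor products lying in a single block}\label{sec:blocks}

It remains to decide when \(\Delta^\mu(E)\otimes\nabla^\nu(E)\) is indecomposable.
From now on we assume \(\dim E\geq2(|\mu|+|\nu|)\), as Theorem~\ref{thm:structure} permits.

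\subsection{A necessary condition}

\begin{proposition}\label{prop:block}
Suppose \(\mu\) and \(\nu\) are nonempty and \(\Delta^\mu(E)\otimes\nabla^\nu(E)\) is indecomposable.
Then one of the following holds:
\begin{enumerate}[(i)]
\item one of \(\mu\) and \(\nu\) is \((1)\), and the addable boxes of the other all have the same residue;
\item \(\mu=(b^a)\) and \(\nu=(d^c)\) are rectangles with \(a+b+c+d\) even.
\end{enumerate}
\end{proposition}

\begin{proof}
Let \(\sigma(\eta)=\sum_{(i,j)\in\eta}(-1)^{j-i}\), which depends only on the \(2\)-core of \(\eta\).
By \ref{G:blocks}, \(\sigma\) is constant on the constituents of \(s_\mu s_\nu\).
We use only this property, which is preserved by swapping \(\mu\) and \(\nu\) and by conjugating both.
We also use the fact that the triples with nonzero Littlewood--Richardson coefficient are closed under addition of row lengths \cite{Zelevinsky}, and hence, by conjugation, under addition of column lengths.

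If \(\mu\) or \(\nu\) is \((1)\), then (i) follows from Pieri's rule.
Assume that \(|\mu|,|\nu|\geq2\).

Suppose \(\mu\) is not a rectangle.
Conjugating if necessary, we may assume \(h=\nu_1\geq2\).
There are two addable boxes of \(\mu\) below the first row, say in columns \(j\) and \(j'\).
Put \(k=\mu_1+h-1\), and note that \(k>h\).
Form \(\theta\) by adding \(h-2\) boxes to the first row of \(\mu\) and then inserting rows of lengths \(\nu_2,\nu_3,\ldots\).
By Pieri's rule and addition of column lengths, we obtain a constituent of \(s_\mu s_\nu\) by adding to \(\theta\) one box in each column of any of the pairs
\[
\{k,k+1\},\qquad\{k,j\},\qquad\{k,j'\},\qquad\{j,j'\}.
\]
Let \(\epsilon_i=\pm1\) be the contribution to \(\sigma\) of the box added in column \(i\).
Columns \(k\) and \(k+1\) of \(\theta\) are empty, so \(\epsilon_k+\epsilon_{k+1}=0\).
As \(\sigma\) is constant, \(\epsilon_k\), \(\epsilon_j\) and \(\epsilon_{j'}\) are pairwise opposite, which is impossible.

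So \(\mu=(b^a)\), and by symmetry \(\nu=(d^c)\).
The partition \(\mu+\nu\) is a constituent.
So is the partition obtained from it by moving the box \((\min(a,c),b+d)\) to \((\max(a,c)+1,1)\): this is Pieri's rule when \(b=d=1\), and follows in general by addition of row lengths.
These two boxes have the same residue only if \(a+b+c+d\) is even.
\end{proof}

\subsection{Tensoring with the natural module}

\begin{proposition}\label{prop:onebox}
If the addable boxes of \(\nu\) all have the same residue, then \(E\otimes\nabla^\nu(E)\) and \(\Delta^\nu(E)\otimes E\) are indecomposable.
\end{proposition}

\begin{proof}
By duality it suffices to treat \(M=E\otimes\nabla^\nu(E)\).
It has a good filtration with one factor \(\nabla^{\nu+\eps_i}(E)\) for each row \(i\) containing an addable box.
Suppose \(M=Y\oplus Y'\) with both summands nonzero.
By \ref{G:good}, there are consecutive such rows \(i<i'\) for which one of \(\nu+\eps_i\) and \(\nu+\eps_{i'}\) is the weight of a highest weight vector of \(Y\), and the other of \(Y'\).
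Put \(h=\nu_i-\nu_{i'}\).
The hypothesis says that \(h+i'-i\) is even.

Let \(F\) be the span of \(x_i,\ldots,x_{i'}\).
Let \(LU\) be the standard parabolic subgroup whose Levi factor is generated by \(\GL(F)\) and the diagonal matrices.
Let \(H\) be the sum of the weight spaces of \(M^U\) whose weights agree with \(\nu\) outside positions \(i,\ldots,i'\).
By Lemma~\ref{lem:projection}, \(H\) embeds in \(F\otimes\nabla^\nu_L\).
In characteristic \(0\) this embedding is an isomorphism by Pieri's rule, and the dimension of the invariants cannot drop on reduction modulo \(2\).
So \(H\cong F\otimes\nabla^\nu_L\), which is \(F\otimes\Sym^hF^*\) up to a power of the determinant.

Both \(Y\) and \(Y'\) meet \(H\), so \(F\otimes\Sym^hF^*\) is decomposable.
It has a good filtration with two factors, one of them \(\Sym^{h-1}F^*\), and this factor must then be a direct summand.
By \ref{G:sym} and adjunction, the only homomorphisms
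\[
\Sym^{h-1}F^*\longrightarrow F\otimes\Sym^hF^*\longrightarrow\Sym^{h-1}F^*
\]
are, up to scalars, multiplication by \(\sum_kx_k\otimes x_k^*\) and contraction.
By Euler's formula their composite is the scalar \(\dim F+h-1=h+i'-i\), which is zero in \(K\).
This is a contradiction.
\end{proof}

\section{Tensor products of two rectangles}\label{sec:rectangles}

This section is devoted to the following result.

\begin{proposition}\label{prop:rectangles}
Let \(\mu=(b^a)\) and \(\nu=(d^c)\), where \(a,c\geq0\), and \(b,d\geq1\) are not both \(1\).
If \(a+b+c+d\) is even, then \(M=\Delta^\mu(E)\otimes\nabla^\nu(E)\) is indecomposable.
\end{proposition}

By contravariant duality we may assume \(b\geq d\), and hence \(b\geq2\).
Put \(l=\min(a,c)\) and \(\bar l=\max(a,c)\).
We induct on \(l\).
When \(l=0\), the module \(M\) is a Weyl or dual Weyl module, and so is indecomposable.

Let \(l\geq1\), and suppose that \(M=Y\oplus Y'\) with both summands nonzero.
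The weight spaces of \(M\) with first coordinate \(b+d\) form a module for the general linear group of rank one less.
This module is \(\Delta^{(b^{a-1})}\otimes\nabla^{(d^{c-1})}\), which is indecomposable by induction.
It therefore lies in one summand, say \(Y'\).
Since weights can be permuted,
\begin{equation}\label{eq:bound}
\text{every coordinate of every weight of \(Y\) is at most \(b+d-1\).}
\end{equation}
In \S\ref{subsec:top} we locate a highest weight vector of \(Y\) and describe its weight.
This leaves three cases, which we rule out in \S\ref{subsec:short} and \S\ref{subsec:column}.

We use two standard models, both valid over \(\Z\).
For a set \(S\) of indices, let \(x_S\) be the wedge product of the \(x_i\) with \(i\in S\), and write \([k]=\{1,\ldots,k\}\).
The module \(\Delta^\mu(E)\) is the submodule of \((\Wedge^aE)^{\otimes b}\) generated by \(u_+=x_{[a]}^{\otimes b}\).
The module \(\nabla^\nu(E)\) is the quotient of \((\Wedge^cE)^{\otimes d}\) which forms the degree \(d\) part of the coordinate ring of the Grassmannian \cite[Chapters 8 and 9]{Fulton}.
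We write \(p_S\) for the Pl\"ucker coordinate which is the image of \(x_S\).

\subsection{A highest weight vector of the summand}\label{subsec:top}

Write \(E=E_1\oplus E_2\), where \(E_1\) is spanned by \(x_1,\ldots,x_a\) and \(E_2\) by the other basis vectors.
Let \(L=\GL(E_1)\times\GL(E_2)\), and let \(U\) and \(U^-\) be the upper and lower block unitriangular groups.
The \emph{level} of a weight is the sum of its coordinates in positions greater than \(a\).

\begin{lemma}\label{lem:coinvariants}
There is an \(L\)-homomorphism \(\pi\colon M\to u_+\otimes\nabla^\nu(E)\), defined over \(\Z\), such that \(\pi(gu_+\otimes y)=u_+\otimes g^{-1}y\) for all \(g\in U^-\).
It induces an isomorphism \(M_{U^-}\cong u_+\otimes\nabla^\nu(E)\).
\end{lemma}

\begin{proof}
The vectors \(gu_+\) span \(\Delta^\mu(E)\).
Their coordinates are, up to sign, all the products of \(b\) minors of the off-diagonal block of \(g\), the empty minor \(1\) being allowed.
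The matrix entries of \(g^{-1}\) on \(\nabla^\nu(E)\) are integer combinations of products of \(d\) such minors.
Since \(d\leq b\), each entry is an integral linear function of \(gu_+\), so \(\pi\) is well defined.
It is \(L\)-equivariant and \(U^-\)-invariant.
It is the identity on \(u_+\otimes\nabla^\nu(E)\), and this subspace maps onto \(M_{U^-}\).
\end{proof}

We omit the factor \(u_+\), which only shifts weights by \(\mu\).
Thus \(\nabla^\nu(E)=\pi(Y)\oplus\pi(Y')\) as \(L\)-modules.
By \ref{G:good}, \(\nabla^\nu(E)\) has a good filtration over \(L\) with one factor \(\nabla^\delta(E_1)\otimes\nabla^{\hat\delta}(E_2)\) for each partition \(\delta\subseteq(d^l)\), where
\[
\hat\delta=(d^{\,c-l},\,d-\delta_l,\ldots,d-\delta_1).
\]

Let \(k\) be the least level of a weight of \(Y\), and let \(Y_k\) be the part of \(Y\) of level \(k\).
Then \(U\) fixes \(Y_k\), and \(\pi\) maps \(Y_k\) isomorphically onto an \(L\)-summand of \(\nabla^\nu(E)\).
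Let \(\delta\) be lexicographically greatest among the labels in a good filtration of this summand.
Every weight of \(Y_k\) then restricts on \(E_1\) to a weight lexicographically at most \(\mu+\delta\).
Those restricting to \(\mu+\delta\) span a \(\GL(E_2)\)-module isomorphic to \(\nabla^{\hat\delta}(E_2)\).

Let \(v\) be the highest weight vector of this last module, and \(\xi\) its weight.
Then \(v\) is a highest weight vector for \(\GL(E)\), and
\begin{equation}\label{eq:v}
Y_\xi=Kv,\qquad\pi(v)\neq0.
\end{equation}

\begin{lemma}\label{lem:shape}
Either \(\delta=((d-1)^l)\), or there is \(1\leq r<l\) such that \(\delta_1=\cdots=\delta_r=d-1\) and \(\delta_{r+1}=d-2\).
\end{lemma}

\begin{proof}
Let \(E_3\) be the span of the \(x_i\) with \(i>\bar l\).
The weight \(\xi\) restricts on \(E_3\) to \(\gamma=(d-\delta_l,\ldots,d-\delta_1)\).
Under \(\GL(E_2)\) the vector \(v\) generates the simple socle of \(\nabla^{\hat\delta}(E_2)\).
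By \ref{G:smith}, it generates a copy of \(L^\gamma(E_3)\) under \(\GL(E_3)\).

This copy is fixed by the unipotent radical of the standard parabolic subgroup with Levi factor \(\GL_{\bar l}(K)\times\GL(E_3)\).
By Lemma~\ref{lem:projection}, it embeds in \(\Delta^\mu(E)\otimes\nabla^\nu(K^{\bar l})\).
Now \(\GL(E_3)\) acts trivially on the second factor, and the first factor is contained in a tensor power of \(E\).
Hence \(L^\gamma(E_3)\) embeds in \(E_3^{\otimes|\gamma|}\).
Since \(\dim E_3\geq|\gamma|\), fact \ref{G:restricted} gives \(d-\delta_1\leq1\) and \(\delta_i-\delta_{i+1}\leq1\) for \(i<l\).
Finally, \(\delta_1\leq d-1\) by \eqref{eq:bound}.
\end{proof}

\subsection{The case of a nonconstant label}\label{subsec:short}

In this subsection we assume that the second alternative of Lemma~\ref{lem:shape} holds, so that \(d\geq2\).

\begin{lemma}\label{lem:even}
The integer \(r\) is not even.
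\end{lemma}

\begin{proof}
Put \(q_i=p_{[i]\cup\{a+1,\ldots,a+c-i\}}\).
The product \(y=\prod_{j=1}^dq_{\delta'_j}\) is a highest weight vector for \(L\) of the same weight as \(\pi(v)\).
By \ref{G:good} it is proportional to \(\pi(v)\), so \(y\in\pi(Y)\).
We have \(\delta'_d=0\) and \(\delta'_{d-1}=r\), and the product \(y'\) of the other \(d-2\) factors is fixed by \(\SL_r(K)\).

Set \(S=\{a+1,\ldots,a+c-1\}\) and \(S'=\{a+1,\ldots,a+c-r\}\cup\{a+c\}\).
For \(i,j\in[r]\), let
\[
y_{ij}=p_{\{i\}\cup S}\;p_{([r]\setminus\{j\})\cup S'}\;y'.
\]
Since \(K^r\otimes\Wedge^{r-1}K^r\cong\mathfrak{gl}_r\), the map \(e_{ij}\mapsto y_{ij}\) is \(\SL_r(K)\)-equivariant.
The Pl\"ucker relation which exchanges the index \(a+c\) of \(q_0\) with the indices of \(q_r\) gives \(y=\sum_iy_{ii}\).

If \(r\) is even, the identity matrix has trace zero, and so lies in the submodule generated by the \(e_{ij}\) with \(i\neq j\).
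For \(i\neq j\), the weight of \(y_{ij}\) has \(i\)th coordinate \(d\), so \(y_{ij}\in\pi(Y')\) by \eqref{eq:bound}.
Hence \(y\in\pi(Y')\), a contradiction.
\end{proof}

For odd \(r\) we use the Casimir operator, familiar from the theory of translation functors.

\begin{lemma}\label{lem:odd}
The integer \(r\) is not odd.
\end{lemma}

\begin{proof}
Define \(\GL(E)\)-endomorphisms of \(E\otimes\Delta^\mu(E)\otimes\nabla^\nu(E)\) by
\[
A=\sum_{i,j}e_{ij}\otimes e_{ji}\otimes1,\qquad B=\sum_{i,j}e_{ij}\otimes1\otimes e_{ji},\qquad X=A+B.
\]
In characteristic \(0\), the operators \(A\) and \(B\) are diagonalisable, with eigenvalues the contents of the addable boxes of \(\mu\) and of \(\nu\) respectively.
So \((A-b)(A+a)=0\) and \((B-d)(B+c)=0\) over \(\Z\), and hence over \(K\).
In \(K\) we have \(a+b=c+d\); call this element \(t\).
Then \(A^2=tA+ab\) and \(B^2=tB+cd\), and therefore
\[
XA-AX=AB+BA=X^2+tX+ab+cd.
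\]
The operator \(X\) commutes with the projection of \(E\otimes M\) onto \(E\otimes Y\).
Let \(\bar A\) be the restriction of \(A\) to \(E\otimes Y\) followed by this projection.
Then
\begin{equation}\label{eq:commutator}
X\bar A-\bar AX=X^2+tX+ab+cd\qquad\text{on }E\otimes Y.
\end{equation}

Let \(F\) be the span of \(x_1,\ldots,x_{r+1}\), and put \(h=b+d-1\).
The weight \(\xi\) begins \((h^r,h-1)\).
Let \(H\) be the sum of the weight spaces of \(E\otimes Y\) whose weights agree with \(\xi\) beyond position \(r+1\).
It is stable under \(\GL(F)\), \(X\) and \(\bar A\).

Suppose \(0\neq x_i\otimes Y_\eta\subseteq H\).
If \(i>a\), then \(\eta\) has level \(k-1\), which is impossible.
If \(r+1<i\leq a\), then \(\eta\) has level \(k\), and by \eqref{eq:bound} it begins \((h^{r+1})\); this contradicts the choice of \(\delta\).
So \(i\leq r+1\), and by \eqref{eq:bound} the weight \(\eta\) is obtained from \(\xi\) by permuting the first \(r+1\) coordinates.
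Each such \(Y_\eta\) is one-dimensional by \eqref{eq:v}.
We conclude that
\[
H\cong F\otimes F^*\otimes(\det F)^h.
\]

The algebra \(\End_{\GL(F)}(H)\) is spanned by \(1\) and the nonscalar map \(\theta\) which sends an element of \(F\otimes F^*\) to its trace times the identity.
In particular it is commutative, so the left side of \eqref{eq:commutator} vanishes on \(H\).
Only the terms of \(X\) with \(i,j\leq r+1\) contribute on \(H\), and they give \(X=h+\theta\).
If \(r\) is odd, then \(\theta^2=(r+1)\theta=0\), so
\[
0=(h^2+th+ab+cd)+t\theta.
\]
This forces \(t=0\).
But then \(ab+cd=b+d=h+1\) in \(K\), and the scalar term is \(h^2+h+1=1\), a contradiction.
\end{proof}

\subsection{The case of a constant label}\label{subsec:column}

Now suppose \(\delta=((d-1)^l)\).
Put \(I=[l]\) and \(J=\{\bar l+1,\ldots,a+c\}\), both of size \(l\).
Then
\[
\xi=\mu+\nu-\sum_{i\in I}\eps_i+\sum_{j\in J}\eps_j.
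\]
We show that \(v\) lifts to characteristic \(0\), where \(\pi(v)\) can be computed.

\begin{lemma}\label{lem:unique}
Up to scalars, \(M\) has only one highest weight vector of weight \(\xi\).
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:projection} to the standard parabolic subgroup with two blocks, the first of size \(c\).
It shows that such a vector is determined by its coefficient \(u\in\Delta^\mu(E)\) of \(p_{[c]}^d\), and that this coefficient depends equivariantly on the vector.
As \(\xi\) is constant on \(I\) and on \(J\), the vector is fixed by the special linear groups on these two sets of indices.
So \(u\) is fixed by them too, and in particular by all permutations of \(I\) and of \(J\).

By \ref{G:howe}, \(u\) lies in \(\Wedge(K^b\otimes E)\) and transforms by \(\det^a\) under \(\GL_b(K)\).
The \((\xi-\nu)\)-weight space of \(\Wedge(K^b\otimes E)\) for \(\GL(E)\) is
\[
(\Wedge^{b-1}K^b)^{\otimes l}\otimes(\Wedge^bK^b)^{\otimes(a-l)}\otimes(K^b)^{\otimes l}\cong\det\nolimits^a\otimes\Hom_K\bigl((K^b)^{\otimes l},(K^b)^{\otimes l}\bigr).
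\]
The permutations of \(I\) and \(J\) permute the tensor factors of the source and the target.
So \(u\) lies in \(\Hom_{\GL_b(K)}(\Sym^lK^b,\Gamma^lK^b)\), which is one-dimensional by \ref{G:doty}.
\end{proof}

\begin{lemma}\label{lem:column}
We have \(\pi(v)=0\).
\end{lemma}

\begin{proof}
Let \(M_\Z\) be the integral form of \(M\).
Over \(\Q\), multiplication identifies \(\Delta^\mu(E)\) with the degree \(b\) part of a Pl\"ucker ring, taking \(u_+\) to \(p_{[a]}^b\).
With the usual signs, \(\sum_S\pm p_{\bar S}\otimes p_S\) is a highest weight vector, where \(S\) runs over the \(c\)-subsets of \([a+c]\) and \(\bar S=[a+c]\setminus S\).
Choose \(\zeta\in\Q\) so that
\[
\tilde v=\zeta\sum_S\pm\,p_{[a]}^{b-1}p_{\bar S}\otimes p_{[c]}^{d-1}p_S
\]
is a primitive element of \(M_\Z\).
This is a highest weight vector of weight \(\xi\).
By Lemma~\ref{lem:unique}, \(v\) is proportional to its reduction, so it suffices to show that \(\pi(\tilde v)\) is divisible by \(2\).
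We use the notation \(x^{\underline i}=x(x-1)\cdots(x-i+1)\).

\smallskip\noindent\emph{Computing \(\pi(\tilde v)\).}
Write \(\tilde v=v_0+\cdots+v_l\), where the first tensor factor of \(v_i\) has level \(i\).
Then \(\pi(v_0)=\pm\zeta y_0\), where \(y_0=p_{[c]}^{d-1}p_{\{a+1,\ldots,a+c\}}\) is integral.

Let \(C=\sum_{p\leq a<q}e_{qp}e_{pq}\).
Consider an irreducible \(L\)-component of an irreducible \(\GL(E)\)-module over \(\Q\).
Comparing Casimir elements shows that \(C\) acts on it by a scalar: the sum of the contents of the boxes removed, minus the sum for the boxes added, in passing from the highest weight of the module to that of the component.

The first factor of \(v_i\) lies in the component for which the boxes \((a-e,b)\) are removed and \((a+1+e,1)\) are added, for \(0\leq e<i\).
The second factor lies in the component for which the boxes \((l-e,d)\) are removed and \((\bar l+1+e,1)\) are added, for \(0\leq e<j\), where \(j=l-i\).
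Indeed, a component of \(\nabla^\nu(E)\) is determined by either of \(\delta\) and \(\hat\delta\), and the second factor has \(\GL(E_2)\)-type \(\Wedge^jE_2\) if \(a\geq c\), and \(\GL(E_1)\)-type \(\det^{d-1}\otimes\Wedge^iE_1\) if \(a<c\).
So \(C\) acts on the two factors of \(v_i\) by
\[
i(b+i-1)\qquad\text{and}\qquad j(d'+j-1)\qquad\text{respectively, where }d'=d+|a-c|.
\]

For \(p\leq a<q\), the vector \(\tilde v\) is annihilated by \(e_{pq}\), so
\[
(e_{pq}\otimes1)v_i=-(1\otimes e_{pq})v_{i-1}.
\]
Apply \(e_{qp}\otimes1\), sum over \(p\) and \(q\), and apply \(\pi\).
As \(\pi\) is \(U^-\)-invariant, we have \(\pi\circ(e_{qp}\otimes1)=-\pi\circ(1\otimes e_{qp})\).
We obtain
\[
i(b+i-1)\,\pi(v_i)=(l-i+1)(d'+l-i)\,\pi(v_{i-1}).
\]
Put \(\beta=(b+l-1)^{\underline l}\).
Solving the recurrence gives
\[
\pi(v_i)=\beta^{-1}\binom li(d'+l-1)^{\underline i}\,(b+l-1)^{\underline{l-i}}\;\pi(v_0).
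\]
By Vandermonde's identity,
\begin{equation}\label{eq:pi}
\pi(\tilde v)=\pm\frac{\zeta}{\beta}\,z^{\underline l}\,y_0,\qquad\text{where }z=b+d'+2l-2\text{ is even.}
\end{equation}

\smallskip\noindent\emph{Bounding the denominator.}
Let \(D\) be the determinant of the matrix of commuting operators \((e_{qp})_{q\in J,\,p\in I}\).
In \((\Wedge^aE)^{\otimes b}\) we have
\[
Du_+=\sum\pm\,l_1!\cdots l_b!\;x_{([a]\setminus I_1)\cup J_1}\otimes\cdots\otimes x_{([a]\setminus I_b)\cup J_b}.
\]
The sum is over all decompositions \(I=I_1\sqcup\cdots\sqcup I_b\) and \(J=J_1\sqcup\cdots\sqcup J_b\) into possibly empty sets with \(|I_e|=|J_e|=l_e\).
On multiplying out and using Laplace expansion, each of the \(\binom{b+l-1}{l}\) sequences \((l_e)\) contributes the same term with coefficient \(l!\).
This gives Cayley's identity
\[
Du_+=\pm\beta\,p_{[a]}^{b-1}p_{([a]\setminus I)\cup J}.
\]

Since \(([a]\setminus I)\cup J\) is the complement of \([c]\) in \([a+c]\), the coefficient of \(p_{[c]}^d\) in \(\tilde v\) is \(\pm(\zeta/\beta)Du_+\).
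This element must be integral.
Because \(b\geq2\), the sequence \((l-1,1,0,\ldots,0)\) occurs among the \((l_e)\), and so \((l-1)!\,\zeta/\beta\in\Z\).
Now \eqref{eq:pi} reads
\[
\pi(\tilde v)=\pm\frac{(l-1)!\,\zeta}{\beta}\cdot z\binom{z-1}{l-1}y_0,
\]
which is divisible by \(2\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rectangles}]
Lemmas~\ref{lem:even} and \ref{lem:odd} exclude the second alternative of Lemma~\ref{lem:shape}.
Under the first, Lemma~\ref{lem:column} contradicts \eqref{eq:v}.
So the decomposition \(M=Y\oplus Y'\) does not exist.
\end{proof}

\begin{remark}\label{rem:rank}
Some lower bound on \(\dim E\) is needed.
For \(\dim E=2\), the module
\[
\Delta^{(3)}(E)\otimes\nabla^{(5)}(E)\cong E\otimes E\otimes\Fr(E\otimes\Sym^2E)
\]
is decomposable, because \(E\otimes\Sym^2E\) has two block components.
\end{remark}

\section{Decomposable Specht modules}\label{sec:consequences}

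We now assemble the classification and draw the consequences stated in the introduction.

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
By Theorem~\ref{thm:structure}, \(S^\lambda\) is indecomposable if and only if the module \(M=\Delta^{\alpha'}(E)\otimes\nabla^{\beta'}(E)\) is.
In particular the answer does not depend on \(m\).

Suppose first that \(\alpha=(a)\) and \(\beta=(c)\) are single rows.
By duality we may assume \(a\geq c\), and we may take \(m=2\), so that \(\lambda=(2a+1,1^{2c})\).
Murphy \cite{Murphy} proved that for \(n\) odd and \(0<2k<n\), the module \(S^{(n-k,1^k)}\) is indecomposable if and only if \(n-2k-1\) is divisible by the least power of \(2\) exceeding \(k\).
With \(k=2c\), this is condition (iv).
For single rows, (ii) is the special case \(\min(a,c)=1\) of (iv).

Suppose now that \(\alpha\) and \(\beta\) are not both single rows.
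If \(M\) is indecomposable, then (i), (ii) or (iii) holds by Proposition~\ref{prop:block}.
Conversely, in case (i) the module \(M\) is a Weyl or dual Weyl module, and so is indecomposable.
In cases (ii) and (iii) it is indecomposable by Propositions~\ref{prop:onebox} and \ref{prop:rectangles} respectively.
\end{proof}

\begin{example}
Let \(a\geq4\) and \(b\geq2\) be even.
The partition \((a,3,1^b)\) studied by Dodge and Fayers is \(\lambda_3\bigl((\tfrac a2-1,1),(\tfrac b2)\bigr)\).
Its Specht module is therefore indecomposable if and only if either \(a=4\) and \(b\equiv0\pmod4\), or \(b=2\) and \(a\equiv2\pmod4\).
\end{example}

\subsection{Counting decomposable Specht modules}

\begin{proof}[Proof of Corollary~\ref{cor:counting}]
(i) If \(m\geq w\), then \(\lambda_m(\alpha,\beta)\) is defined for every pair with \(|\alpha|+|\beta|=w\).
These partitions realise every \(2\)-quotient, and so exhaust the block.
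Let \(p(k)\) denote the number of partitions of \(k\).
There are at least \(p(\lfloor w/2\rfloor)^2\) pairs.
At most \(2p(w)+2p(w-1)+w^3\) of them satisfy a condition of Theorem~\ref{thm:classification}.
The ratio tends to \(0\) because \(\log p(w)\sim\pi\sqrt{2w/3}\).

(ii) Choose \(m\) with \(\sqrt n\leq m<\sqrt n+4\) and \(\binom m2\equiv n\pmod2\).
The corresponding weight is \(w=n/4+O(\sqrt n)\).
Put \(k=\lfloor\sqrt n/2\rfloor\) and \(\beta=(2)\).
For each nonempty subset of \([k]\), let \(\alpha\) have the elements of the subset as parts, together with one further part chosen so that \(|\alpha|=w-2\).
The subset has sum at most \(n/8+O(\sqrt n)\), so for large \(n\) the further part exceeds \(k\), and \(\ell(\alpha)+1\leq m\).
The resulting \(2^k-1\) partitions \(\alpha\) are distinct and are not rectangles.
By Theorem~\ref{thm:classification}, each \(S^{\lambda_m(\alpha,\beta)}\) is decomposable.
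\end{proof}

\subsection{Repeated summands}

\begin{proposition}\label{prop:cores}
Let \(\gamma\) be a \(2\)-core of size \(|\alpha|+|\beta|\) with \(c=c^\gamma_{\alpha\beta}>0\).
Then \(S^{\rho_m+2\gamma}\) is simple, and is a direct summand of \(S^{\lambda_m(\alpha,\beta)}\) with multiplicity exactly \(c\).
The algebra of \(c\times c\) matrices is a direct factor of \(\End_{KS_n}(S^{\lambda_m(\alpha,\beta)})\).
\end{proposition}

\begin{proof}
We have \(\gamma=\gamma'\), and no other partition of the same size has \(2\)-core \(\gamma\).
By \ref{G:blocks}, \(\Delta^\gamma(E)\) is simple and is the only simple module in its block.
It has no self-extensions.
So the component of \(\Delta^{\alpha'}(E)\otimes\nabla^{\beta'}(E)\) in this block is a direct sum of \(c\) copies of \(\Delta^\gamma(E)\).
Now apply Theorem~\ref{thm:structure} and \eqref{eq:weyl}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:multiplicity}]
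Take \(\gamma=\rho_{j+1}\) and \(\alpha=\rho_j\), let \(\beta\) be a partition of \(j\), and take \(m\geq2j\).
The skew diagram \(\gamma/\alpha\) consists of \(j\) isolated boxes, so \(c^\gamma_{\alpha\beta}=f^\beta\).
These numbers are unbounded, and Proposition~\ref{prop:cores} applies.
\end{proof}

\begin{example}
Take \(m=4\), \(\alpha=\beta=(2,1)\) and \(\gamma=(3,2,1)\), so that \(c^\gamma_{\alpha\beta}=2\).
The Specht module \(S^{(7,4,2,2,1,1,1)}\) for \(S_{18}\) has \(S^{(9,6,3)}\oplus S^{(9,6,3)}\) as a direct summand.
In particular its endomorphism algebra is not commutative.
\end{example}

\begin{thebibliography}{McD21}

\bibitem[ABW82]{ABW} K. Akin, D. A. Buchsbaum and J. Weyman, \emph{Schur functors and Schur complexes}, Adv. Math. 44 (1982), 207--278.

\bibitem[AR96]{AR} A. M. Adamovich and G. L. Rybnikov, \emph{Tilting modules for classical groups and Howe duality in positive characteristic}, Transform. Groups 1 (1996), 1--34.

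\bibitem[BBS19]{BBS} C. Bessenrodt, C. Bowman and L. Sutton, \emph{Kronecker positivity and 2-modular representation theory}, arXiv:1903.07717.

\bibitem[DP76]{dCP} C. De Concini and C. Procesi, \emph{A characteristic free approach to invariant theory}, Adv. Math. 21 (1976), 330--354.

\bibitem[DF12]{DF} C. J. Dodge and M. Fayers, \emph{Some new decomposable Specht modules}, J. Algebra 357 (2012), 235--262.

\bibitem[Don93]{Donkin93} S. Donkin, \emph{On tilting modules for algebraic groups}, Math. Z. 212 (1993), 39--60.

\bibitem[Don98]{Donkin98} S. Donkin, \emph{The \(q\)-Schur algebra}, Cambridge University Press, 1998.

\bibitem[DG20]{DG} S. Donkin and H. Geranios, \emph{Decompositions of some Specht modules I}, J. Algebra 550 (2020), 1--22.

\bibitem[DM19]{DM} S. Donkin and S. Martin, \emph{A Clebsch--Gordan decomposition in positive characteristic}, arXiv:1904.02521.

\bibitem[Dot85]{Doty} S. R. Doty, \emph{The submodule structure of certain Weyl modules for groups of type \(A_n\)}, J. Algebra 95 (1985), 373--383.

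\bibitem[Erd94]{Erdmann} K. Erdmann, \emph{Symmetric groups and quasi-hereditary algebras}, in Finite dimensional algebras and related topics, Kluwer, 1994, 123--161.

\bibitem[Ful97]{Fulton} W. Fulton, \emph{Young tableaux}, Cambridge University Press, 1997.

\bibitem[GH23]{GH} H. Geranios and A. Higgins, \emph{On the endomorphism algebra of Specht modules in even characteristic}, arXiv:2301.12582.

\bibitem[Gre07]{Green} J. A. Green, \emph{Polynomial representations of \(\GL_n\)}, 2nd ed., Lecture Notes in Math. 830, Springer, 2007.

\bibitem[Hem26]{Hemmer} D. J. Hemmer, \emph{Specht modules with trivial direct summands}, arXiv:2608.13661.

\bibitem[Jam78]{James} G. D. James, \emph{The representation theory of the symmetric groups}, Lecture Notes in Math. 682, Springer, 1978.

\bibitem[JM96]{JM} G. James and A. Mathas, \emph{Hecke algebras of type A with \(q=-1\)}, J. Algebra 184 (1996), 102--158.

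\bibitem[Jan03]{Jantzen} J. C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., American Mathematical Society, 2003.

\bibitem[Mac95]{Macdonald} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[McD21]{McDowell} E. McDowell, \emph{The image of the Specht module under the inverse Schur functor in arbitrary characteristic}, J. Algebra 586 (2021), 865--898.

\bibitem[Mur80]{Murphy} G. Murphy, \emph{On decomposability of some Specht modules for symmetric groups}, J. Algebra 66 (1980), 156--168.

\bibitem[MSS21]{MSS} R. Muth, L. Speyer and L. Sutton, \emph{Decomposable Specht modules indexed by bihooks II}, arXiv:2101.11175.

\bibitem[Tur09]{Turner} W. Turner, \emph{Rock blocks}, Mem. Amer. Math. Soc. 202 (2009), no.~947.

\bibitem[Zel99]{Zelevinsky} A. Zelevinsky, \emph{Littlewood--Richardson semigroups}, in New perspectives in algebraic combinatorics, Cambridge University Press, 1999, 337--345.

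\end{thebibliography}

\end{document}
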